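\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hec}{H}
\DeclareMathOperator{\BMW}{BMW}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}

\title[A converse to framization]{A converse to framization: knot algebras with a free framing variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

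\begin{abstract}
We prove a converse to the construction of framizations through Schur--Weyl duality. We consider an object of a semisimple ribbon category whose twist has a pole at a place of the ground field where the eigenvalues of the double braidings have none. We show that either its centralizer algebras grow at least like $(2n)!$, up to an exponential factor, or they are framizations with ties of Hecke and Birman--Murakami--Wenzl algebras, up to a tensor factor whose twists have neither a zero nor a pole. In the second case the link invariant expands in products of HOMFLY--PT and Kauffman polynomials of sublinks. No skein relation and no fusion rule is assumed, and the threshold $(2n)!$ is sharp. The result applies in particular to the quantum link invariants which satisfy a Bennequin inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

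The Hecke algebra and the Birman--Murakami--Wenzl (BMW) algebra share a property which the centralizers of a fixed quantum group do not have. Their Markov traces involve a framing variable $a$ which is free from the quantum parameter $q$. This is why the HOMFLY--PT and Kauffman polynomials have two variables \cite{Jo,BW,Ka}, and it is the degree in $a$ which bounds the Thurston--Bennequin number \cite{Ng}.

Many algebras have been studied in the hope of finding further invariants of this kind, notably the Yokonuma--Hecke algebra and the algebra of braids and ties \cite{AJ}. The invariants coming from the Yokonuma--Hecke algebra turned out to be combinations of HOMFLY--PT polynomials of sublinks and of linking numbers; see \cite{JPA,PAW} and Lickorish's appendix to \cite{CJKL}. Lacabanne and Poulain d'Andecy \cite{LPA} placed these algebras in a Schur--Weyl setting. A framization centralizes tensor powers of a direct sum $V_1\oplus\dots\oplus V_d$ of modules over $d$ independent quantum groups, and ties appear when the summands are permuted.

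One would like to know whether anything else could have been found. The closest earlier results are the recognition theorems of Kauffman, Kazhdan--Wenzl and Tuba--Wenzl \cite{Ka,KW,TW}, collected in \cite[Theorem 3.1]{MPS}. They start from an object whose tensor square has at most three summands, so that a short skein relation is available from the outset. Here the tensor square is arbitrary.

\vskip .2cm
Our first aim is to show that a free framing variable forces the structure of a framization. We work with an object $X$ of a semisimple ribbon category over a field $\Bbbk$, and with a homomorphism $\deg\colon\Bbbk^\times\to\mathbb{R}$, to be thought of as the degree in $a$. An object is \emph{neutral} if tensoring with it does not change the degrees of twists. We call $X$ \emph{elementary} if the eigenvalues of its twist have non-zero degree, while those of the double braiding of two strands have degree zero outside neutral summands (Definition \ref{def:elementary}). The following statement summarizes Proposition \ref{prop:base} and Theorems \ref{thm:factor} and \ref{thm:links}.

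\begin{thmm}
Let $X$ be elementary. After base change along transparent \'etale algebras, its braid representations are tensor products of Hecke and BMW representations on the monochromatic subbraids with a representation of degree zero. On links with a given number of components, its invariant is a finite sum
\[
J_X(L)=\sum_\omega d_\omega\, J_\omega(L)\prod_{b}P_{\omega,b}(L_{\omega,b})\ ,
\]
where the $L_{\omega,b}$ partition $L$ into sublinks, each $P_{\omega,b}$ is a HOMFLY--PT or Kauffman polynomial, and each $J_\omega$ is an invariant of degree zero.
\end{thmm}

Here ``of degree zero'' means that the framing factors and the eigenvalues of all full twists have degree zero. Such a factor cannot be avoided, since one may tensor $X$ with any object which does not involve $a$. When the neutral objects are transparent, $J_\omega$ is a monomial in the linking numbers and framings. The \'etale algebras play the role of the ties. They are not part of the data, but are produced by the proof.

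\vskip .2cm
Our second aim is to show that objects are elementary under general conditions. We say that the category is \emph{regular} if the eigenvalues of its double braidings have degree at most zero, that is, if they have no pole at $a=\infty$. We obtain the following gap (Theorem \ref{thm:gap}).

\begin{thmm}
In a regular category, let $X$ be an object whose twist has only eigenvalues of positive degree. Then either $X$ is elementary, or there is $c>0$ such that $\dim\End(X^{\otimes n})\geq c^n(2n)!$ for all $n$.
\end{thmm}

The Hecke, BMW and Yokonuma--Hecke algebras and the algebra of braids and ties all lie below this threshold, and the $2$-cable of the Hecke algebra attains it. Regularity in turn follows from a Bennequin inequality. So the expansion above holds for every quantum link invariant which satisfies such an inequality and lies below the threshold, even if it comes from a category which is not semisimple (Corollary \ref{cor:bennequin}).

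\vskip .2cm
The starting point of the proofs is the determinant argument of Vafa and Anderson--Moore \cite{Va,AM,Et}, which we apply to the degrees of the twists. We combine it with conditional expectations and a Skolem--Noether argument, as in the theory of subfactors, with centres of algebras in braided categories \cite{VZ,FFRS}, and with the base change of Brugui\`eres and M\"uger \cite{Br,Mu}. The last step towards the BMW relation is the classical rotation argument \cite{Ka,TW,MPS}. Related formulas for charge-conserving Yang--Baxter operators are studied in \cite{GR}.

We do not classify the factors of degree zero, which are arbitrary. Nor do we classify the objects at or above the threshold, which include all cables; see Remark \ref{rem:cables}.

\section{Algebraic preliminaries}

Let $\Bbbk$ be an algebraically closed field of characteristic zero and let $\deg\colon\Bbbk^\times\to\mathbb{R}$ be a group homomorphism. Let $\cC$ be a semisimple $\Bbbk$-linear ribbon category with finite-dimensional morphism spaces and $\End(\one)=\Bbbk$. It may have infinitely many simple objects.

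We write $c$ for the braiding, $\theta$ for the twist and $\tr$ for the quantum trace. We set $c^2_{M,N}=c_{N,M}c_{M,N}$, so that $\theta_{M\otimes N}=c^2_{M,N}(\theta_M\otimes\theta_N)$. The trace form on each $\End(M)$ is non-degenerate, and nilpotent elements have trace zero. The class of $M$ in the Grothendieck ring is denoted $[M]$.

\subsection{Neutral and elementary objects}

The \emph{degree} of a simple object $M$ is $|M|=\deg\theta_M$. An object is \emph{homogeneous} if all its simple summands have the same degree. An object $Z$ is \emph{neutral} if $Z\otimes M$ is homogeneous of degree $|M|$ for every simple $M$. It is \emph{transparent} if $c^2_{Z,M}=1$ for every $M$.

Neutral objects have degree zero. They are closed under sums, summands, tensor products and duals. We write $M_0$ for the largest neutral summand of $M$. By duality, $(Z\otimes M)_0=Z\otimes M_0$ for neutral $Z$. Two simple objects $U,U'$ are \emph{tied} if $U$ is a summand of $Z\otimes U'$ for some neutral $Z$, that is, if $(U\otimes U'^*)_0\neq0$. This is an equivalence relation, and tied objects have the same degree.

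\begin{defn}\label{def:elementary}
An object $X$ is \emph{elementary} if, for all simple summands $U,U'$ of $X\oplus X^*$, we have $|U|\neq0$ and every simple summand of $U\otimes U'$ is neutral or has degree $|U|+|U'|$.

The category $\cC$ is \emph{regular} if $|M|\leq|L|+|L'|$ whenever $L,L',M$ are simple and $M$ is a summand of $L\otimes L'$.
\end{defn}

Summands of sums of copies of $X\oplus X^*$ are elementary if $X$ is. In a regular category all degrees are non-negative, since $\one\subset L\otimes L^*$, and a simple object is neutral if and only if its degree is zero.

\subsection{The Hecke and BMW algebras}\label{sec:HB}

Let $a\in\Bbbk^\times$ and $z=q-q^{-1}\neq0$. The Hecke algebra $\Hec_n$ has invertible generators $T_1,\dots,T_{n-1}$ satisfying the braid relations and $T_i-T_i^{-1}=z$. For $\BMW_n$, the last relation is replaced by
\begin{equation}\label{eq:BMW}
T_i-T_i^{-1}=z(1-e_i)\,,\qquad e_iT_i=a^{-1}e_i\,,\qquad e_iT_j^{\pm1}e_i=a^{\pm1}e_i\quad(|i-j|=1)\,,
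\end{equation}
where the first equality defines $e_i$. Put $\delta=(a-a^{-1})/z$ in the Hecke case and $\delta=1+(a-a^{-1})/z$ in the BMW case, and assume $\delta\neq0$.

Each tower has a unique trace $\tau$ with $\tau(1)=1$ and $\tau(xT_n^{\pm1})=a^{\pm1}\delta^{-1}\tau(x)$ for $x$ on $n$ strands. For a braid $\beta$ on $n$ strands, $\delta^n\tau(\beta)$ is the framed HOMFLY--PT polynomial, respectively the framed Kauffman polynomial in Dubrovnik form, of the closure of $\beta$ \cite{Jo,BW}. If $q$ is not a root of unity and $a\notin\pm q^{\mathbb{Z}}$, the form $\tau(xy)$ is non-degenerate for all $n$ \cite{We1,We2}. The dimensions of the two algebras are $n!$ and $(2n-1)!!$.

\subsection{A determinant identity}

We write $h(M)=\dim\Hom(\one,M)$, and $[N:M]$ for the multiplicity of a simple object $M$ in $N$.

\begin{lem}\label{lem:vafa}
For simple objects $L,L_1,\dots,L_n$ we have
\[
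2|L|\,h\Bigl(L\otimes\bigotimes_iL_i\Bigr)=\sum_{j=1}^n\ \sum_{M\text{ simple}}\bigl(|L|+|L_j|-|M|\bigr)\,[L\otimes L_j:M]\ h\Bigl(M\otimes\bigotimes_{i\neq j}L_i\Bigr)\ .
\]
\end{lem}

\begin{proof}
The double braiding of $L$ with $L_1\otimes\dots\otimes L_n$ acts on $\Hom(\one,L\otimes L_1\otimes\dots\otimes L_n)$ by the scalar $\theta_L^{-2}$. It is also a product of $n$ operators, the $j$-th of which is conjugate by a braid to $c^2_{L,L_j}\otimes1$. The latter acts by $\theta_M\theta_L^{-1}\theta_{L_j}^{-1}$ on a summand $M$ of $L\otimes L_j$. We take determinants and apply $\deg$.
\end{proof}

\subsubsection{Consequences}

The first one has the form of Wick's formula for Gaussian moments.

\begin{prop}\label{prop:wick}
If $U_1\oplus\dots\oplus U_n$ is elementary, then
\[
[(U_1\otimes\dots\otimes U_n)_0]=\sum_{\mathsf{m}}\ \prod_{\{i,j\}\in\mathsf{m}}[(U_i\otimes U_j)_0]\ ,
\]
the sum being over the perfect matchings $\mathsf{m}$ of $\{1,\dots,n\}$.
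\end{prop}

\begin{proof}
We may assume that the $U_i$ are simple. We apply Lemma \ref{lem:vafa} to $L=U_1$ and to the list $U_2,\dots,U_n,Z^*$, with $Z$ simple and neutral. The object $Z^*$ contributes nothing, and neither do the non-neutral summands of $U_1\otimes U_j$. If $U_1\otimes U_j$ has a neutral summand, then $|U_j|=|U_1|$ and the corresponding coefficient is $2|U_1|$. We divide by $2|U_1|$ and let $Z$ vary. This gives
\[
[(U_1\otimes\dots\otimes U_n)_0]=\sum_{j>1}[(U_1\otimes U_j)_0]\,\Bigl[\Bigl(\bigotimes_{i\neq1,j}U_i\Bigr)_0\Bigr]\ ,
\]
and we conclude by induction.
\end{proof}

\begin{thm}\label{thm:gap}
Assume that $\cC$ is regular and that the simple summands of $X$ have positive degree. If $X$ is not elementary, there is $c>0$ such that $\dim\End(X^{\otimes n})\geq c^n(2n)!$ for all $n$.
\end{thm}

\begin{proof}
Let $W=X\oplus X^*$ and $h_n(L)=h(L\otimes W^{\otimes n})$. Summing Lemma \ref{lem:vafa} over the simple summands of $W$, we get
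\[
2|L|\,h_n(L)=n\sum_{U',M}\bigl(|L|+|U'|-|M|\bigr)\,[W:U']\,[L\otimes U':M]\ h_{n-1}(M)\ ,
\]
and all the terms are non-negative by regularity.

As $X$ is not elementary, there are simple objects $U,U'\subset W$ and $M\subset U\otimes U'$ with $0<|M|<|U|+|U'|$. We may assume $|U|\leq|U'|$. For $L=U$ we keep only the term $M\subset U\otimes U'$. For $L=M$ we keep only the term $U\subset M\otimes U'^*$, whose coefficient is at least $|M|$. We obtain $h_n(U)\geq c_1n(n-1)h_{n-2}(U)$ for a constant $c_1>0$. Since $h_1(U)\geq1$,
\[
\dim\End(W^{\otimes n})\geq h_{2n-1}(U)\geq c_1^{n-1}(2n-1)!\ .
\]
Finally, $W^{\otimes n}$ is the sum of $2^n$ words in $X$ and $X^*$, and the endomorphism algebra of each word has the same dimension as $\End(X^{\otimes n})$. The Cauchy--Schwarz inequality gives $\dim\End(W^{\otimes n})\leq4^n\dim\End(X^{\otimes n})$.
\end{proof}

\section{Neutral operators and centralizers of tensor products}\label{sec:neutral}

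\subsection{The algebras of neutral operators}

For an object $M$, let $Q(M)=M\otimes M^*$. This is an algebra in $\cC$, with a trace $\tr\colon Q(M)\to\one$. A morphism $Z\to Q(M)$ is the same as a morphism $Z\otimes M\to M$, which we call an operator on $M$ with \emph{leg} $Z$. The operators with a neutral leg form the subalgebra
\[
S(M)=Q(M)_0\ .
\]
The projection $p\colon Q(M)\to S(M)$ is a morphism of $S(M)$-bimodules and preserves the trace. We write $N^\circ=\Hom(\one,N)$ for the space of invariants of an object $N$. Thus $Q(M)^\circ=S(M)^\circ=\End(M)$.

Given objects $U_1,\dots,U_n$, we let $Q(U_j)$ act on the $j$-th factor of $U_1\otimes\dots\otimes U_n$, its leg crossing the preceding factors by means of $c$. This identifies the braided tensor product of algebras $Q(U_1)\otimes\dots\otimes Q(U_n)$ with $Q(U_1\otimes\dots\otimes U_n)$, compatibly with the traces; see \cite{VZ}. We set
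\[
R(U_1,\dots,U_n)=S(U_1)\otimes\dots\otimes S(U_n)\ \subset\ S(U_1\otimes\dots\otimes U_n)\ .
\]
Let $p_j$ be the projection $p$ applied to the $j$-th factor. It commutes with left and right multiplication by $S(U_j)$ and by the $Q(U_i)$ with $i\neq j$. Hence $\EE=p_1\cdots p_n$ is a trace-preserving bimodule projection onto $R(U_1,\dots,U_n)$. On two strands, an invariant which is neutral in one factor is neutral in the other, so that
\begin{equation}\label{eq:p1p2}
p_1(x)=p_2(x)=\EE(x)\qquad\text{for }x\in\End(U_1\otimes U_2)\ .
\end{equation}

\begin{lem}\label{lem:separable}
Let $R\subset Q=Q(M)$ be a subalgebra admitting a trace-preserving $R$-bimodule projection $\EE\colon Q\to R$. Then $R^\circ$ is semisimple and $R$ is separable.
\end{lem}

\begin{proof}
If $x$ is in the radical of $R^\circ$, then $\tr(xy)=\tr(x\EE(y))=0$ for all $y\in\End(M)$, because $x\EE(y)$ is nilpotent. So $x=0$.

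For any object $N$, the same argument applies to the inclusion of algebras
\[
\End_{R\text{-}R}(R\otimes N\otimes R)=\Hom(N,R\otimes N\otimes R)\subset\Hom(N,Q\otimes N\otimes Q)\cong\End(M^*\otimes N\otimes M)\ ,
\]
with the projection $\EE\otimes1\otimes\EE$. So the summands of free $R$-bimodules form a semisimple category. The bimodule $R$ is the cokernel of a morphism $R\otimes R\otimes R\to R\otimes R$ of free bimodules. It is therefore a summand of $R\otimes R$.
\end{proof}

In particular $R$-bimodules are semisimple. The bimodule $R$ is the sum of the pairwise non-isomorphic simple bimodules $\epsilon R$, where $\epsilon$ runs over the primitive idempotents of the algebra of invariants commuting with $R$.

\begin{lem}\label{lem:normal}
Conjugation by a braid maps $R(U_1,\dots,U_n)$ onto the algebra $R$ of the permuted sequence.
\end{lem}

\begin{proof}
A crossing commutes with the operators on the other strands, so we may take $n=2$. The algebra $R(U_1,U_2)$ is the neutral part of the subobject $U_1\otimes S(U_2)\otimes U_1^*$ of $Q(U_1\otimes U_2)$. This description does not involve the braiding. Hence $R(U_1,U_2)$ is also generated by $S(U_1)$ and by $S(U_2)$ acting with its leg crossing $U_1$ by means of $c^{-1}$. By naturality, conjugation by $c_{U_1,U_2}$ maps these two subalgebras to the two factors of $R(U_2,U_1)$.
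\end{proof}

An automorphism $g$ which normalizes $R$ is called \emph{inner} if $g=vx$, where $v\in R^\circ$ and $x$ commutes with $R$. This holds as soon as $gR\cong R$ as bimodules: one takes for $x$ the image of $1$ under an isomorphism $R\to gR$.

\subsection{A skein relation on two strands}

\begin{lem}\label{lem:direct}
Let $W$ be elementary, self-dual and homogeneous of degree $f$. Let $R=R(W,W)$, $H=\End(W\otimes W)$ and $\sigma=c_{W,W}$, and let $\pi\in H$ be the projector onto $(W\otimes W)_0$. Then the sum $R^\circ+\sigma R^\circ+\pi H$ is direct.
\end{lem}

\begin{proof}
We identify $H$ with $\Hom(\one,W^{\otimes4})$. The braid group $\mathcal{B}_3=\langle s_1,s_2\rangle$ acts on the first three factors, and $s_1$ is left multiplication by $\sigma$. Let $F_i$ be the subspace where the factors $i,i+1$ lie in $(W\otimes W)_0$. Then $F_1=\pi H$ and $F_2=R^\circ$. By naturality,
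\[
s_iF_i=F_i\,,\qquad s_1s_2F_1=F_2\,,\qquad s_2s_1F_2=F_1\ .
\]
So $\Delta=s_1s_2s_1$ exchanges $F_1$ and $F_2$.

The eigenvalues of $\Delta^2$ have degree $-2f$. Those of $s_1^2$ have degree $-2f$ on $F_1$ and degree zero on $(1-\pi)H$. On a $\mathcal{B}_3$-stable subspace $N$ we have $\det\Delta^2=(\det s_1^2)^3$. As $f\neq0$, it follows that
\begin{equation}\label{eq:third}
\dim N=3\dim(N\cap F_1)\ .
\end{equation}

Let $\bar R$ be the image of $R^\circ$ in $H/\pi H$. It is semisimple and normalized by $\sigma$. So $I=\bar R\cap\sigma\bar R$ is a two-sided ideal of $\bar R$, and $I^2=I$. As $\sigma^{-1}I\subset\bar R$, we have $\sigma^{-1}I=(\sigma^{-1}I)I\subset I$. Therefore $\sigma I=I=\bar R\cap\sigma^{-1}\bar R$. Let $K$ be the preimage of $I$ in $F_2$ and let $K'=\Delta K$. For both choices of sign,
\[
K=F_2\cap(s_1^{\pm1}F_2+F_1)\qquad\text{and}\qquad K'=F_1\cap(s_2^{\pm1}F_1+F_2)=F_1\cap(s_1^{\mp1}F_2+F_2)\ .
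\]
The last expression shows that $s_1K'=K'$. If $k\in K$, the equality $\sigma I=I$ gives $s_1k=k_1+v$ with $k_1\in K$ and $v\in F_1$, and then $v\in K'$. Also $\Delta K'=K$, because $\Delta^2$ is central and preserves $F_1$ and $F_2$.

Thus $N=K+K'$ is $\mathcal{B}_3$-stable, and \eqref{eq:third} gives $3\dim K\leq\dim N\leq2\dim K$. So $K=0$. In particular $F_2\cap F_1=0$, hence $s_1F_2\cap F_1=0$, and the sum is direct.
\end{proof}

\begin{prop}\label{prop:inner}
If $U,U'$ are simple and $U\oplus U'$ is elementary, then $c^2_{U,U'}$ is inner for $R(U,U')$.
\end{prop}

\begin{proof}
If $|U|\neq|U'|$, Proposition \ref{prop:wick} gives $S(U\otimes U')=R(U,U')$ and there is nothing to prove. Otherwise we use Lemma \ref{lem:direct} and its notation, with $W=U\oplus U'\oplus U^*\oplus U'^*$.

The algebra $S=S(W\otimes W)$ has class $3[R]$ by Proposition \ref{prop:wick}. The projector $\pi$ commutes with $S$, and $\pi S=Q((W\otimes W)_0)$ has class $[S(W)]^2=[R]$. Consider the bimodule morphism
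\[
R\oplus\sigma R\longrightarrow(1-\pi)S
\]
given by multiplication by $1-\pi$. By Lemma \ref{lem:direct} it is injective on invariants. A simple subbimodule of the source is isomorphic to some $\epsilon R$ or $\sigma\epsilon R$, so it contains a non-zero invariant. The morphism is therefore injective, and it is bijective since both sides have class $2[R]$.

Multiplication by $1-\pi$ is injective on $R$, hence on $\sigma^2R$. So each simple bimodule $\sigma^2\epsilon R$ embeds in $R\oplus\sigma R$. Looking at the right action of $\epsilon$, we see that it is isomorphic to $\epsilon R$ or to $\sigma\epsilon R$. In the second case, twisting the left action by $\sigma^{-1}$ gives $\sigma\epsilon R\cong\epsilon R$. So $\sigma^2\epsilon R\cong\epsilon R$ in both cases, and $\sigma^2=vx$ is inner.

The projector onto $U\otimes U'$ lies in $R^\circ$. It commutes with $\sigma^2$ and $x$, hence with $v$, so the factorization restricts to $U\otimes U'$.
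\end{proof}

\section{Ties and the centre of the neutral operators}\label{sec:ties}

\subsection{The centre is transparent}

Let $U$ be any object, and let $m$ be the multiplication of $A=S(U)$. The two \emph{centres} of $A$ are the largest subobjects $E$ for which $m\,c_{E,A}=m$, respectively $m\,c_{A,E}^{-1}=m$, on $E\otimes A$. They are commutative subalgebras \cite{VZ,FFRS}.

\begin{lem}\label{lem:centre}
\begin{enumerate}[label=(\roman*)]
\item The two centres of $S(U)$ coincide. Their common value $E=E(U)$ satisfies $c^2_{E,Z}=1$ for all neutral $Z$.
\item Let $U'$ be a summand of $U$ such that every simple summand of $U$ is tied to a summand of $U'$. Then the restriction $E(U)\to E(U')$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the first centre and let $\alpha\colon E\otimes U\to U$ be its action. For neutral $Z$ put $\alpha_Z=(1_Z\otimes\alpha)(c_{E,Z}\otimes1_U)$. By the definition of $E$ and duality,
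\begin{equation}\label{eq:central}
\alpha_{Z'}(1_E\otimes g)=g\,\alpha_Z\qquad\text{for all }g\colon Z\otimes U\to Z'\otimes U\text{ with }Z,Z'\text{ neutral.}
\end{equation}
Take $g=c^2_{Z,U}$. Naturality gives
\[
g(1_Z\otimes\alpha)=(1_Z\otimes\alpha)\,c^2_{Z,E\otimes U}=\alpha_Z(1_E\otimes g)(c_{Z,E}\otimes1_U)\ .
\]
We compose with $c_{E,Z}\otimes1_U$, use \eqref{eq:central} and cancel $g$. We find $\alpha_Z\bigl((c^2_{E,Z}-1)\otimes1_U\bigr)=0$. As $E\to Q(U)$ is injective, $c^2_{E,Z}=1$. So $E$ is contained in the second centre. Exchanging $c$ with its inverse proves the other inclusion, whence (i).

For (ii), the object $U$ is a retract of $Z\otimes U'$ for some neutral $Z$. By \eqref{eq:central}, a subobject of $E(U)$ which acts by zero on $U'$ acts by zero on $U$.
\end{proof}

An algebra in $\cC$ is \emph{\'etale} if it is commutative and separable, and \emph{connected} if its only invariants are the scalars. For the rest of this section, $X$ is an elementary object which generates $\cC$ under tensor products, duals, sums and summands.

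\begin{prop}\label{prop:etale}
For every simple summand $U$ of $X$, the algebra $E=E(U)$ is transparent, connected and \'etale, and $\theta_E=1$.
\end{prop}

\begin{proof}
Let $U'$ be a simple summand of $X$. The subalgebra $E\otimes\one$ commutes with the invariants of $R(U,U')$. By Proposition \ref{prop:inner} it commutes with $c^2_{U,U'}$. Together with naturality, this gives
\[
(\alpha\otimes1)(1_E\otimes c^2_{U,U'})=c^2_{U,U'}(\alpha\otimes1)=(\alpha\otimes1)(1_E\otimes c_{U',U})(c^2_{E,U'}\otimes1_U)(1_E\otimes c_{U,U'})\ .
\]
So $(\alpha\otimes1)(1_E\otimes c_{U',U})\bigl((c^2_{E,U'}-1)\otimes1_U\bigr)=0$. Bending the strand $U$ and using the injectivity of $E\to Q(U)$, we get $c^2_{E,U'}=1$. Since $X$ generates $\cC$, the object $E$ is transparent. Now $\theta_U\alpha=\alpha\,\theta_{E\otimes U}=\alpha(\theta_E\otimes\theta_U)$ and $\theta_U$ is a scalar, so $\theta_E=1$.

The algebra $A=S(U)$ is separable and $A^\circ=\Bbbk$. So $E$ is connected and $A$ has no non-trivial two-sided ideal. Let $\eta\in(A\otimes A)^\circ$ be a separability idempotent. The usual averaging morphism $m(m\otimes1)(1\otimes c_{A,A})(\eta\otimes1_A)$ is an $E$-linear projection of $A$ onto $E$. If $I\neq0$ is an ideal of $E$, then $AI=A$, and averaging gives $I=E$.

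The radical of the pairing $\tr\circ m$ on $E$ is an ideal, and it is proper because $\tr(1)=\dim U\neq0$. So this pairing is non-degenerate. The projection $p$, followed by the orthogonal projection $A\to E$, is then a trace-preserving $E$-bimodule projection $Q(U)\to E$. By Lemma \ref{lem:separable}, $E$ is separable.
\end{proof}

\subsection{Base change}

We recall the following facts \cite{Br,Mu,KO}. Let $F$ be a transparent connected \'etale algebra with $\theta_F=1$. The category $\cC_F$ of $F$-modules is a semisimple ribbon category with simple unit, and the twist of a module is that of the underlying object. The functor $M\mapsto M\otimes F$ is an exact ribbon functor, and every module is a summand of a free one. It follows that this functor preserves neutral objects, transparent objects and the degrees of homogeneous objects. Hence it preserves elementary objects.

Let $U_1,\dots,U_\ell$ be simple summands of $X$, with repetitions allowed, and let $E_j=E(U_j)$. We decompose
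\[
\mathbf{E}=E_1\otimes\dots\otimes E_\ell=\bigoplus_\omega F_\omega
\]
into connected \'etale algebras, and we set $U_j^\omega=U_j\otimes_{E_j}F_\omega\in\cC_{F_\omega}$. We write $J(L;U_1,\dots,U_\ell)$ for the invariant of a framed oriented link $L$ whose components are coloured by the $U_j$.

\begin{prop}\label{prop:base}
In $\cC_{F_\omega}$, the object $\bigoplus_jU_j^\omega$ is elementary and $E(U_j^\omega)=\one$ for all $j$. Moreover
\[
J(L;U_1,\dots,U_\ell)=\sum_\omega\dim(F_\omega)\ J(L;U_1^\omega,\dots,U_\ell^\omega)\ .
\]
\end{prop}

\begin{proof}
The complement of $S(U_j)$ in $Q(U_j)$ has degree $2|U_j|\neq0$. So $S(U_j\otimes F_\omega)=S(U_j)\otimes F_\omega$. Its centre is $E_j\otimes F_\omega$, since a centre is the kernel of a morphism built from the multiplication and the braiding. The summand $U_j^\omega$ of $U_j\otimes F_\omega$ is cut out by the image of the separability idempotent $\eta_j\in(E_j\otimes E_j)^\circ$. This image is a central idempotent, and it cuts $E_j\otimes F_\omega$ down to $F_\omega$. The first assertion follows.

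Let $\Phi\colon\mathbf{E}\to\one$ be the morphism obtained by attaching a leg $E_j$ to the $j$-th component of $L$, for each $j$. Its value on the unit is $J(L;U_1,\dots,U_\ell)$. Let $\eta\in(\mathbf{E}\otimes\mathbf{E})^\circ$ be the product of the $\eta_j$. Inserting the idempotents on the components, we see that the $\omega$-component of $(\Phi\otimes1)(\eta)\in\mathbf{E}^\circ$ is $J(L;U_1^\omega,\dots,U_\ell^\omega)$.

Now we apply the trace $\Tr\colon\mathbf{E}\to\one$ of the regular representation. It takes the value $\dim F_\omega$ on the unit of $F_\omega$. It satisfies $(1\otimes\Tr)(\eta)=1$, because $\eta$ projects onto a free $\mathbf{E}$-module of rank one. This gives the formula.
\end{proof}

\section{Framizations of the Hecke and BMW algebras}\label{sec:fram}

\begin{defn}\label{def:split}
A family $X_1,\dots,X_d$ of objects is \emph{split} if $\bigoplus_bX_b$ is elementary and
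\begin{enumerate}[label=(\roman*)]
\item $E(X_b)=\one$ for all $b$;
\item $(X_b\otimes X_{b'})_0=(X_b\otimes X_{b'}^*)_0=0$ for $b\neq b'$;
\item each $X_b$ is of \emph{Hecke type}, meaning $(X_b\otimes X_b)_0=0$, or of \emph{BMW type}, meaning $X_b\cong X_b^*$.
\end{enumerate}
\end{defn}

In this section we fix a split family. By (i) all simple summands of $X_b$ are tied, for otherwise the projector onto one class would be central. So $X_b$ is homogeneous, of some degree $f_b\neq0$.

\subsection{The commutant of the neutral operators}

For $\bb=(b_1,\dots,b_n)$, let $X_\bb=X_{b_1}\otimes\dots\otimes X_{b_n}$ and $R_\bb=R(X_{b_1},\dots,X_{b_n})$. Let $B_\bb\subset\End(X_\bb)$ be the algebra of endomorphisms commuting with $R_\bb$. By naturality, $B_\bb\otimes B_{\bb'}\subset B_{\bb\bb'}$.

An invariant of $R_\bb$ which commutes with the first factor has its first component in $E(X_{b_1})=\one$. By induction, $R_\bb^\circ\cap B_\bb=\Bbbk$. So $R_\bb$ is a simple bimodule over itself. Since $B_\bb$ is the space of bimodule morphisms $R_\bb\to S(X_\bb)$, multiplication is an injection
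\begin{equation}\label{eq:RB}
R_\bb\otimes B_\bb\hookrightarrow S(X_\bb)\ .
\end{equation}
For $x\in B_\bb$, the element $\EE(x)$ lies in $R_\bb^\circ\cap B_\bb$. It is a scalar, which we denote by $\tau(x)$. We have
\begin{equation}\label{eq:tau}
\tr(rx)=\tr(r)\tau(x)\quad(r\in R_\bb^\circ)\qquad\text{and}\qquad\tau(x\otimes y)=\tau(x)\tau(y)\ .
\end{equation}
Taking for $r$ the projector onto a tensor product of simple summands, we see that $\tau$ is a trace on $B_\bb$.

\subsection{The Hecke and BMW generators}

\begin{prop}\label{prop:generator}
Fix $b$, and let $\sigma=c_{X_b,X_b}$. There is a factorization $\sigma=uT$, with $u\in R_{(b,b)}^\circ$ and $T\in B_{(b,b)}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The copies $T_i$ of $T$ on $X_b^{\otimes n}$ satisfy the relations of $\Hec_n$ or of $\BMW_n$, according to the type of $X_b$, and $\tau$ restricts to the trace of Section \ref{sec:HB}.
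\item The parameters satisfy $\deg a=f_b$ and $\deg q=0$, and the eigenvalues of $u$ have degree zero.
\end{enumerate}
\end{prop}

\begin{proof}
We write $f=f_b$, $R=R_{(b,b)}$ and $B=B_{(b,b)}$.

\vskip .1cm
\emph{Step 1: the factorization.} The partial trace of $\sigma^{\pm1}$ is $\theta_{X_b}^{\pm1}$. By \eqref{eq:p1p2} it is also the partial trace of $\EE(\sigma^{\pm1})$, so $\EE(\sigma^{\pm1})\neq0$. Thus $\EE\colon\sigma R\to R$ is a non-zero morphism between simple bimodules, and $\sigma=uT$ is inner.

As $\EE(\sigma^{\pm1})=\tau(T^{\pm1})u^{\pm1}$, the scalars $\tau(T^{\pm1})$ are non-zero. We choose $a,\delta\in\Bbbk^\times$ with $\tau(T^{\pm1})=a^{\pm1}/\delta$. By \eqref{eq:p1p2}, applying $p_{n+1}$ gives the Markov property $\tau(xT_n^{\pm1})=a^{\pm1}\delta^{-1}\tau(x)$. We are still free to replace $(u,T,a)$ by $(u/s,sT,sa)$, and $(a,\delta)$ by $(-a,-\delta)$.

For $x\in B$, write $x_1=x\otimes1$ and $x_2=1\otimes x$. Naturality gives $\sigma_1^{\pm1}\sigma_2^{\pm1}x_1=x_2\sigma_1^{\pm1}\sigma_2^{\pm1}$. The elements $u_1,u_2$ commute with $T_1,T_2,x_1,x_2$, so they cancel:
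\begin{equation}\label{eq:slide}
T_1^{\pm1}T_2^{\pm1}x_1=x_2T_1^{\pm1}T_2^{\pm1}\ .
\end{equation}
With $x=T$ this is the braid relation.

\vskip .1cm
\emph{Step 2: a relation between degrees.} We claim that if all eigenvalues of $u$ have the same degree $\upsilon$, then
\begin{equation}\label{eq:degree}
\upsilon=f-\deg a\ .
\end{equation}
Let $U$ be a simple summand of $X_b$. The projector onto $U\otimes U$ lies in $R^\circ$ and commutes with $\sigma$, $T$ and $u$. On $\End(U\otimes U)=\Hom(\one,U\otimes U\otimes U^*\otimes U^*)$, let $\Theta$ be the twist of the two middle factors. It commutes with $\EE$, and its eigenvalues on $R(U,U)^\circ$ have degree zero.

The full twist $s_1s_2^2s_1s_2^2$ of the first three factors is the scalar $\theta_U^{-2}$, and $\Theta=\theta_U^2s_2^2$. Hence $\Theta(\sigma\,\Theta(r))=\theta_U^2\sigma^{-1}r$. For $r\in R(U,U)^\circ$ we apply $\EE$ and find
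\[
u\,\Theta(u\,\Theta(r))=\theta_U^2a^{-2}\,r\ .
\]
Taking the degree of the determinant on $R(U,U)^\circ$ proves \eqref{eq:degree}.

\vskip .1cm
\emph{Step 3: Hecke type.} By Proposition \ref{prop:wick} and \eqref{eq:RB}, $\dim B\leq2$. All eigenvalues of $\sigma$ have degree zero. By \eqref{eq:RB}, they include every product of an eigenvalue of $u$ by an eigenvalue of $T$. So those of $u$ have a common degree $\upsilon$, and those of $T$ have degree $-\upsilon$.

If $T$ were a scalar we would have $a=\pm T$, and \eqref{eq:degree} would give $f=0$. So the minimal polynomial of $T$ is quadratic, and we rescale $T$ so that $T-T^{-1}=q-q^{-1}$ for some $q$. Then $q$ and $-q^{-1}$ both have degree $-\upsilon$. Hence $\upsilon=\deg q=0$ and $\deg a=f$. Applying $\tau$ gives $z=(a-a^{-1})/\delta$, which is non-zero since $\deg a\neq0$.

\vskip .1cm
\emph{Step 4: BMW type.} Now $S=S(X_b\otimes X_b)$ has class $3[R]$, so $\dim B\leq3$. Let $\pi\in B$ be the projector onto $Z=(X_b\otimes X_b)_0$. The algebra $\pi S=Q(Z)$ has class $[R]$, and $S(Z\otimes X_b)$ has class $[R_{(b,b,b)}]$. So $\pi\neq0,1$, and \eqref{eq:RB} gives $\pi B=\Bbbk\pi$ and $\pi_1B_{(b,b,b)}\pi_1=\Bbbk\pi_1$. Applying $p_3$ to find the scalar, we get
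\[
T\pi=\pi T=\lambda\pi\quad(\lambda\in\Bbbk^\times)\qquad\text{and}\qquad\pi_1x_2\pi_1=\tau(x)\pi_1\quad(x\in B)\ .
\]
We rescale $T$ so that $\lambda=a^{-1}$, and we put $e=\delta\pi$. Then $eT=a^{-1}e$ and $e_1T_2^{\pm1}e_1=a^{\pm1}e_1$. Conjugation by $T_1T_2T_1$ exchanges the indices $1$ and $2$, so only the first relation of \eqref{eq:BMW} is missing.

By \eqref{eq:slide}, $e_1e_2=e_1T_1^{\pm1}T_2^{\pm1}e_1T_2^{\mp1}T_1^{\mp1}=e_1T_2^{\mp1}T_1^{\mp1}$. Therefore
\[
e_1e_2T_1^{\pm1}=e_1T_2^{\mp1}\,,\qquad e_1e_2e_1=e_1\,,\qquad\tau(e)=\delta^{-1}\ .
\]
Take a linear relation between $T_1,T_1^{-1},1,e_1$, multiply it on the left by $e_1e_2$, and apply $p_1$. The result is the relation with the same coefficients between $T_2^{-1},T_2,e_2,1$. So the space of linear relations between $T,T^{-1},1,e$ is stable under the involution $T\leftrightarrow T^{-1}$, $1\leftrightarrow e$. This space is non-zero, and $1,e$ are independent. An eigenvector of the involution thus gives
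\[
T-T^{-1}=z(1-e)\qquad\text{or}\qquad T+T^{-1}=z(1+e)\ .
\]
The second case reduces to the first on replacing $(T,a,\delta,e)$ by $(iT,-ia,-\delta,-e)$ with $i^2=-1$, which preserves all our normalizations. Multiplying the relation by $e$ gives $a-a^{-1}=z(\delta-1)$.

The eigenvalues of $\sigma=a^{-1}u$ on $Z$ have degree $-f$, and $R^\circ$ acts faithfully on $Z$ by \eqref{eq:RB}. So all eigenvalues of $u$ have degree $\upsilon=\deg a-f$. With \eqref{eq:degree}, this gives $\upsilon=0$ and $\deg a=f$, whence $z\neq0$. Finally, write $z=q-q^{-1}$. On the image of $1-\pi$ the eigenvalues of $\sigma$ have degree zero, and $T$ has $q$ or $-q^{-1}$ as an eigenvalue. So $\deg q=0$.
\end{proof}

\subsection{Factorization of the braid representations}

Let $K^{(b)}_n$ be the Hecke or BMW algebra attached to $X_b$ by Proposition \ref{prop:generator}, with parameters $a_b,q_b,\delta_b$, and let $P_b$ be its link polynomial. If the colour $b$ occurs $\nu_b$ times in $\bb$, we put $K_\nu=K^{(1)}_{\nu_1}\otimes\dots\otimes K^{(d)}_{\nu_d}$. For a braid $\beta$ coloured by $\{1,\dots,d\}$, let $\rho(\beta)$ be the corresponding morphism of $\cC$, and let $\beta_b$ be the subbraid formed by the strands of colour $b$.

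\begin{thm}\label{thm:factor}
Let $X_1,\dots,X_d$ be a split family.
\begin{enumerate}[label=(\roman*)]
\item There are algebra morphisms $\phi\colon K_\nu\to B_\bb$ and a representation $\rho_0$ of the groupoid of coloured braids such that
\[
\rho(\beta)=\rho_0(\beta)\,\phi(\beta_1\otimes\dots\otimes\beta_d)\ .
\]
If $\beta$ goes from $\bb$ to $\bb$, then $\rho_0(\beta)\in R_\bb^\circ$. Under $\rho_0$, the eigenvalues of all full twists have degree zero.
\item Let $L$ be a link whose components are coloured by summands of the $X_b$ having scalar twists, and let $L_b$ be the sublink coloured by summands of $X_b$. Then
\[
J(L)=J_0(L)\prod_{b=1}^dP_b(L_b)\ ,
\]
where $J_0$ is the invariant given by a Markov trace of $\rho_0$. Its framing factors have degree zero.
\item If the objects $S(X_b)$ are transparent, then $J_0(L)=\gamma\prod_j\lambda_j^{w_j}\prod_{j<k}\mu_{jk}^{\mathrm{lk}_{jk}}$. Here the $w_j$ are the framings, the $\mathrm{lk}_{jk}$ are the linking numbers, and the constants depend only on the colours.
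\end{enumerate}
\end{thm}

\begin{proof}
(i) Call a crossing \emph{mixed} if its two colours differ. For $b\neq b'$, Proposition \ref{prop:wick} gives $S(X_b\otimes X_{b'})=R_{(b,b')}$. So the square of a mixed crossing lies in $R_\bb^\circ$.

A word in mixed crossings from $\bb$ to $\bb$ has trivial underlying permutation. Up to the signs of the crossings, it can be reduced to the empty word by braid moves and deletions of squares, and these operations keep all crossings mixed. By Lemma \ref{lem:normal}, its image lies in $R_\bb^\circ$ and so commutes with $B_\bb$. Conjugation by mixed crossings therefore identifies canonically all the algebras $B_\bb$ with a given $\nu$.

For the non-decreasing sequence, $\phi$ is given by Proposition \ref{prop:generator}, and we transport it to the other sequences. Suppose that two adjacent strands are the $k$-th and $(k+1)$-th of colour $b$. We can sort $\bb$ while keeping them adjacent. By naturality, the operator $T$ on these strands is then the image under $\phi$ of the $k$-th generator of $K^{(b)}_{\nu_b}$.

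We define $\rho_0(\beta)$ by the formula in the statement. On a generator it equals $u$ or a mixed crossing, and these intertwine the morphisms $\phi$. It follows that $\rho_0$ is multiplicative. If $\beta$ goes from $\bb$ to $\bb$, we move all the factors $u^{\pm1}$ to one side using Lemma \ref{lem:normal}. What remains is a word in mixed crossings, so $\rho_0(\beta)\in R_\bb^\circ$.

The eigenvalues of $\rho_0$ on the square of a crossing have degree zero, by Proposition \ref{prop:generator} and Definition \ref{def:split}(ii). A full twist on $k$ strands is central in the pure braid group on these strands, and it is a product of conjugates of such squares. Taking determinants on its generalized eigenspaces shows that its eigenvalues have degree zero.

(ii) Write $L$ as the closure of a coloured braid $\beta$. Let $\epsilon\in R_\bb^\circ$ be the tensor product of the projectors onto the chosen summands. By \eqref{eq:tau},
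\[
J(L)=\tr\bigl(\epsilon\rho_0(\beta)\bigr)\prod_b\tau(\beta_b)=J_0(L)\prod_bP_b(L_b)\,,\qquad J_0(L)=\tr\bigl(\epsilon\rho_0(\beta)\bigr)\prod_b\delta_b^{-\nu_b}\ .
\]
The last expression is invariant under conjugation. By Step 1 above, the partial trace of $u^{\pm1}$ is $\delta_b(\theta_{X_b}/a_b)^{\pm1}$. By Markov's theorem $J_0$ is an invariant of framed coloured links. Its framing factors $\theta/a_b$ have degree zero.

(iii) Transparent legs pass freely through the strands, so the squares of the crossings commute with $R_\bb$. Their images under $\rho_0$ then lie in $R_\bb^\circ\cap B_\bb=\Bbbk$. So a crossing change multiplies $J_0$ by a constant depending only on the colours. For a self-crossing, the partial trace shows that this constant is the square of the framing factor. The formula follows by reduction to a framed unlink.
\end{proof}

\subsubsection{Consequences}

We recover the matrix algebras which are proposed in \cite{LPA} as the mark of a correct framization. Let $R_\nu$ denote $R_\bb$ for the non-decreasing sequence $\bb$ with multiplicities $\nu$.

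\begin{cor}\label{cor:matrix}
Let $X=X_1\oplus\dots\oplus X_d$, and assume that no $q_b$ is a root of unity. Then the subalgebra of $\End(X^{\otimes n})$ preserving the number of strands of each colour is isomorphic to
\[
\bigoplus_{\nu_1+\dots+\nu_d=n}\Mat_{\binom{n}{\nu}}\bigl(R_\nu^\circ\otimes K^{(1)}_{\nu_1}\otimes\dots\otimes K^{(d)}_{\nu_d}\bigr)\ .
\]
It is the whole of $\End(X^{\otimes n})$ if all the $X_b$ are of Hecke type.
\end{cor}

\begin{proof}
Comparing degrees, we have $a_b\notin\pm q_b^{\mathbb{Z}}$. So $\tau$ is non-degenerate on $K_\nu$ and $\phi$ is injective. By Proposition \ref{prop:wick}, $[S(X_\bb)]=\dim(K_\nu)[R_\bb]$. With \eqref{eq:RB}, this gives $\End(X_\bb)\cong R_\nu^\circ\otimes K_\nu$. There are $\binom{n}{\nu}$ sequences $\bb$ with multiplicities $\nu$, and they give isomorphic objects. In Hecke type, Proposition \ref{prop:wick} also shows that there is no non-zero morphism between sequences with different multiplicities.
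\end{proof}

\section{Link invariants with a free framing variable}

\subsection{The general formula}

We say that an invariant of framed coloured links has \emph{degree zero} if it is given by a Markov trace on finite-dimensional representations of the coloured braid groups, for which the framing factors and the eigenvalues of all full twists have degree zero. Let $J_X$ be the invariant obtained by colouring all components with $X$.

\begin{thm}\label{thm:links}
Let $X$ be elementary and let $\ell\geq1$. There is a finite set of indices $\omega$ such that, for every framed oriented link $L$ with $\ell$ numbered components,
\begin{equation}\label{eq:main}
J_X(L)=\sum_\omega d_\omega\,J_\omega(L_\omega)\prod_bP_{\omega,b}(L_{\omega,b})\ .
\end{equation}
Here each $\omega$ determines the following data, independently of $L$:
\begin{enumerate}[label=(\roman*)]
\item a scalar $d_\omega$ and an invariant $J_\omega$ of degree zero;
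\item a set of components, whose orientations are reversed to obtain $L_\omega$;
\item a partition of the components, giving the sublinks $L_{\omega,b}$ of $L_\omega$;
\item for each block $b$, a HOMFLY--PT or Kauffman polynomial $P_{\omega,b}$, with parameters such that $\deg q=0$ and $\deg a\neq0$.
\end{enumerate}
If the neutral summands of $X\otimes X$ and $X\otimes X^*$ are transparent, each $J_\omega$ is a monomial in the framings and linking numbers, as in Theorem \ref{thm:factor}(iii).
\end{thm}

\begin{proof}
We may assume that $X$ generates $\cC$. We expand $J_X(L)$ over the colourings of the components by simple summands $U_1,\dots,U_\ell$ of $X$, and we apply Proposition \ref{prop:base}. It remains to treat one term $J(L;U_1^\omega,\dots,U_\ell^\omega)$ in $\cC_{F_\omega}$.

As $E(U_j^\omega)=\one$, the simple summands of $U_j^\omega$ lie in a single class of tied objects. Duality acts on these classes. Whenever two distinct dual classes both occur, we choose one of them, reverse the components coloured in it, and replace their colours by the duals. This does not change the invariant.

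For each remaining class $b$, let $X_b$ be the sum of the colours in this class, together with their duals if the class is self-dual. Each $X_b$ contains one of the original objects $U_j^\omega$, so $E(X_b)=\one$ by Lemma \ref{lem:centre}(ii). The family $(X_b)$ is split, and Theorem \ref{thm:factor}(ii) gives \eqref{eq:main}.

Finally, every simple summand of $S(X_b)$ occurs in the base change of $\bigl((X\oplus X^*)^{\otimes2}\bigr)_0$. Under the last assumption it is therefore transparent, and Theorem \ref{thm:factor}(iii) applies.
\end{proof}

\subsection{Bennequin inequalities}

Assume now that $-\deg$ is a valuation, so that $\deg(x+y)\leq\max(\deg x,\deg y)$ with $\deg0=-\infty$. By a \emph{quantum link invariant} we mean the invariant $J$ of an object with scalar twist $\theta$ in a $\Bbbk$-linear abelian ribbon category with finite-dimensional morphism spaces and $\End(\one)=\Bbbk$. This category need not be semisimple. Let $r_n(J)$ be the rank of the pairing $(t,t')\mapsto J(\widehat{tt'})$ on the framed tangles from $n$ upward points to $n$ upward points.

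We say that $J$ satisfies a \emph{Bennequin inequality} if $\deg\theta>0$ and if, for each $\ell$, there is a constant $C_\ell$ such that $\deg J(\Lambda)\leq C_\ell$ for all Legendrian links $\Lambda\subset\mathbb{R}^3$ with $\ell$ components, taken with their contact framing. In terms of the unframed invariant $\bar J=\theta^{-\mathrm{writhe}}J$, this reads
\[
\mathrm{tb}(\Lambda)\deg\theta\leq C_\ell-\deg\bar J(\Lambda)\ .
\]
The HOMFLY--PT and Kauffman polynomials satisfy such inequalities for the degree in $a$; see \cite{Ng}.

\begin{cor}\label{cor:bennequin}
Let $J$ be a quantum link invariant satisfying a Bennequin inequality. Then either $J$ has the form \eqref{eq:main}, or there is $c>0$ such that $r_n(J)\geq c^n(2n)!$ for all $n$.
\end{cor}

\begin{proof}
Consider the subcategory spanned by the images of tangles, completed under sums and summands. Its morphism spaces are finite-dimensional and its nilpotent endomorphisms have trace zero. Its quotient $\cC$ by the negligible morphisms is therefore semisimple \cite[Theorem 2.6]{EO}. The strand $X\in\cC$ satisfies $J_X=J$ and $\dim\End(X^{\otimes n})=r_n(J)$. By Theorems \ref{thm:gap} and \ref{thm:links}, it suffices to show that $\cC$ is regular.

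Let $g$ be the double braiding of two words in $X$ and $X^*$, and let $t$ be a tangle with the same ends. Forgetting orientations, $g$ is a positive pure braid, so $g^k$ has a Legendrian front without cusps for all $k\geq0$. We complete it by a fixed front for $t$ and for the closing arcs. The number of components does not depend on $k$, and neither does the difference between the contact framing and the given one. So $\deg\tr(g^kt)$ is bounded above in $k$. The same then holds for any linear combination $t$ of tangles.

If $\mu$ is an eigenvalue of $g$, we take for $t$ the projector onto a simple summand on which $g$ acts by $\mu$. Then $\tr(g^kt)=\mu^k\tr(t)$ with $\tr(t)\neq0$, so $\deg\mu\leq0$. Every simple object is a summand of a word, so $\cC$ is regular.
\end{proof}

\subsection{Examples}

We take for $\Bbbk$ the algebraic closure of $\mathbb{C}(q,a)$, and for $\deg$ an extension of the degree in $a$. The HOMFLY--PT and Kauffman skein categories are semisimple. Their simple objects are indexed by pairs of partitions and by partitions respectively, and the degree of a simple object is its number of boxes. These categories are regular, and their generating objects are elementary.

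\begin{ex}
In the product of $d$ skein categories, the generating objects $V_1,\dots,V_d$ form a split family with $R_\nu^\circ=\Bbbk$. For $d$ copies of the HOMFLY--PT category, Corollary \ref{cor:matrix} gives the Yokonuma--Hecke algebra in the form found in \cite{JPA}. For $d$ copies of the Kauffman category, it gives the sum of matrix algebras attached in \cite{LPA} to the framization of the BMW algebra.
\end{ex}

\begin{ex}
Take $d$ copies of the HOMFLY--PT category and pass to $\mathfrak{S}_d$-equivariant objects. Then $X=V_1\oplus\dots\oplus V_d$ becomes simple, and $\End(X^{\otimes n})$ is the algebra of braids and ties for $n\leq d$ \cite{JPA2,LPA}. The centre $E(X)$ is the algebra of functions on $\{1,\dots,d\}$. The indices $\omega$ are the partitions of the set of components into $k\leq d$ blocks, and $d_\omega=d(d-1)\cdots(d-k+1)$. Formula \eqref{eq:main} becomes the sublink formula of \cite{CJKL,PAW}.
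\end{ex}

\begin{ex}
Let $Y$ be any object of a semisimple ribbon category defined over the algebraic closure of $\mathbb{C}(q)$, and let $V$ generate a skein category. Then $Y\boxtimes V$ is elementary, with invariant $J_YJ_V$. So the factors of degree zero in \eqref{eq:main} cannot be removed.
\end{ex}

\begin{rem}\label{rem:cables}
In the HOMFLY--PT category, the object $X=V\otimes V$ is not elementary, since $X\otimes X^*$ has a summand of degree $2$. It satisfies $\dim\End(X^{\otimes n})=(2n)!$, so the threshold in Theorem \ref{thm:gap} is sharp. It is natural to ask whether every regular category is obtained from elementary objects by cabling, after a suitable extension. We have not proved this.
\end{rem}

\end{document}
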